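\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SURE}{\mathrm{SURE}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Oracle Inequalities for SURE Tuned\\ Large Covariance Matrix Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ independent Gaussian vectors in $\mathbb{R}^p$ share an unknown covariance matrix $\Sigma$, and that a banding or tapering estimator of $\Sigma$ is tuned by Stein's unbiased risk estimate (SURE). What is the cost of not knowing the best tuning parameter? Li and Zou showed that for banding the relative cost vanishes, under decay conditions on $\Sigma$ and growth conditions on $p$. We determine the order of the cost without such conditions. For every $n\ge3$, every $p$, every $\Sigma$ and every ordered family of tapers, the Frobenius risk of the SURE tuned estimator exceeds the expected smallest loss by at most $C\|\Sigma\|\sqrt{R^*/n}$, where $R^*$ is the oracle risk and $C$ is an absolute constant. In particular, the ratio to the oracle risk tends to one whenever the stable rank of $\Sigma$ grows, even if $n$ is fixed. A matching lower bound shows that no bandwidth selector has a smaller order of excess risk, over the whole range of $R^*$. A SURE based average of the candidates lowers the excess risk to $C\|\Sigma\|^2/n$. We also correct the rate that was claimed for SURE tuning on the usual bandable class, and we show that SURE recovers the bandwidth of a banded matrix without a BIC type penalty.
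\end{abstract}

\section{Introduction}

We observe independent vectors $X_1,\dots,X_n$ from $N_p(\mu,\Sigma)$ and wish to estimate $\Sigma=(\sigma_{ij})$. When $p$ is large and the variables have a natural order, it is standard to band (Bickel and Levina, 2008a) or taper (Cai, Zhang and Zhou, 2010) the sample covariance matrix. The theory of these estimators is usually set in the parameter spaces
\begin{align*}
\mathcal F_\alpha&=\Big\{\Sigma:\ \max_j\sum_{i:|i-j|>k}|\sigma_{ij}|\le Mk^{-\alpha}\text{ for all }k\ge1,\ \|\Sigma\|\le M_0\Big\},\\
\mathcal G_\alpha&=\big\{\Sigma:\ |\sigma_{ij}|\le M_1|i-j|^{-\alpha-1}\text{ for all }i\ne j,\ \|\Sigma\|\le M_0\big\},
\end{align*}
where $\|\cdot\|$ is the spectral norm. For $p\ge n$, Cai, Zhang and Zhou (2010) found that the minimax rate under squared Frobenius loss is $pn^{-(2\alpha+1)/(2\alpha+2)}$ on both spaces.

In practice the bandwidth must be chosen from the data. Yi and Zou (2013) proposed to minimize Stein's unbiased risk estimate (SURE), and Li and Zou (2016) developed the theory of this rule. Their Theorem 5 states that the risk of the SURE tuned banding estimator, divided by the smallest risk $R^*$ of a banding estimator, tends to one. It assumes that $\Sigma\in\mathcal G_\alpha$ has unit diagonal, that the sums $\sum_{|i-j|=k}\sigma_{ij}^2$ decay geometrically in $k$, that the best bandwidth is unique, and that $n\to\infty$, $n\log n=o(p)$ and $\log p=o(n)$. To our knowledge this is still the strongest result on the risk of SURE tuning. Qiu and Chen (2015) proved ratio consistency of the bandwidth chosen by a related criterion. Bien, Bunea and Xiao (2016) obtained an oracle inequality for convex banding, with the variance term inflated by a factor of order $\log p$. Bickel and Levina (2008b) and Boileau et al.\ (2021) analyzed cross-validation, and Lescornel, Loubes and Chabriac (2011) studied unbiased risk estimation for projection estimators of a covariance.

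Much more is known when a mean vector is observed in white Gaussian noise of known level $\sigma$. Kneip (1994) proved that Mallows' $C_p$, applied to ordered linear smoothers, has excess risk at most $C(\sigma\sqrt{R^*}+\sigma^2)$. Bellec and Yang (2019) reduced this to $C\sigma^2$ by $Q$-aggregation. These results do not apply to a sample covariance matrix. Its entries are dependent and not Gaussian, and their variances are unequal and have to be estimated from the same sample. We show that bounds of the same form nevertheless hold for every $\Sigma$, with $\|\Sigma\|^2/n$ in the role of $\sigma^2$. The form of the bounds, the chaining along an ordered family and the aggregation criterion come from those two papers. The additional ingredients are an exact sample splitting representation of SURE and a self-normalized inequality derived from it.

Our results are as follows. First, let $L(\omega)$ be the squared Frobenius loss of the taper $\omega$, and let $\hat\omega$ be the SURE choice from an ordered family. For all $n\ge3$, $p\ge1$ and $\Sigma$,
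\begin{equation}\label{main}
\E L(\hat\omega)\le \E\min_\omega L(\omega)+C\|\Sigma\|\sqrt{\frac{R^*}{n}}\le\Big(1+C\frac{\|\Sigma\|}{\|\Sigma\|_F}\Big)R^*,
\end{equation}
with an absolute constant $C$. Second, no bandwidth selector improves on the order of this remainder, whatever the size of $R^*$. Third, averaging the candidates reduces the excess over $R^*$ to $C\|\Sigma\|^2/n$. Fourth, SURE tuning attains the minimax rate on $\mathcal G_\alpha$, but its rate on $\mathcal F_\alpha$ is the slower $pn^{-2\alpha/(2\alpha+1)}$. This corrects Theorem 4 of Li and Zou (2016). Last, SURE identifies the bandwidth of a banded matrix as $p\to\infty$, so the heavier penalty $\log n$ that they introduced for this purpose is not needed.

Section II gives the splitting representation and a uniform deviation bound for SURE. Section III states the properties of the tuned estimators, including a version for non-Gaussian data. Section IV contains the proofs, and the technical lemmas are proved in its appendix.

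We write $A\circ B$ for the entrywise product, $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$ for a random variable $Y$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Deviation Bounds for SURE}

\subsection{SURE as a sample splitting criterion}

Put $m=n-1$ and $a=m/n$. Let $\tilde\Sigma=(\tilde\sigma_{ij})=n^{-1}\sum_k(X_k-\bar X)(X_k-\bar X)^T$ and $S=(s_{ij})=\tilde\Sigma/a$. A \emph{taper} is a symmetric $p\times p$ matrix $\omega$ with entries in $[0,1]$. Its estimator, loss and risk are
\[
\hat\Sigma^\omega=\omega\circ\tilde\Sigma,\qquad L(\omega)=\|\hat\Sigma^\omega-\Sigma\|_F^2,\qquad R(\omega)=\E L(\omega).
\]
A finite family of tapers is \emph{ordered} if, of any two members, one is entrywise at most the other. We use two conditions.
\begin{description}
\item[(C.1)] $X_1,\dots,X_n$ are independent $N_p(\mu,\Sigma)$ vectors, with $n\ge3$ and $\Sigma\ne0$.
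\item[(C.2)] The candidate set $\Omega$ is a union of $J$ ordered families.
\end{description}
The matrix $\Sigma$ may be singular. The banding family $\omega^{(\tau)}_{ij}=I(|i-j|<\tau)$, $1\le\tau\le p$, has $J=1$. So does any finite family $\varphi(|i-j|/\tau)$ with nonincreasing $\varphi$, such as the linear tapers of Cai, Zhang and Zhou (2010). An arbitrary finite family has $J\le|\Omega|$. When tapers are indexed by $\tau$, we write $L(\tau)$ for $L(\omega^{(\tau)})$, and similarly for $R$ and SURE.

The criterion of Yi and Zou (2013) and Li and Zou (2016) is
\[
\SURE(\omega)=\|\hat\Sigma^\omega-S\|_F^2+\sum_{i,j}(2a\omega_{ij}-1)\hat v_{ij},\qquad
\hat v_{ij}=\frac{(m-2)s_{ij}^2+ms_{ii}s_{jj}}{(m-1)(m+2)}.
\]
Here $\hat v_{ij}$ is unbiased for $\Var(s_{ij})=(\sigma_{ij}^2+\sigma_{ii}\sigma_{jj})/m$, and $\E\,\SURE(\omega)=R(\omega)$. Define
\[
Q_{ij}=s_{ij}^2-\hat v_{ij}=\frac{m(ms_{ij}^2-s_{ii}s_{jj})}{(m-1)(m+2)},\qquad \Psi(D)=\langle D,Q-\Sigma\circ S\rangle .
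\]
Expanding the squares gives
\begin{align}
\SURE(\omega)&=\|\hat\Sigma^\omega\|_F^2-2a\langle\omega,Q\rangle+\sum_{i,j}Q_{ij},\label{sure}\\
L(\omega)-\SURE(\omega)&=2a\Psi(\omega)+\|\Sigma\|_F^2-\sum_{i,j}Q_{ij}.\label{diff}
\end{align}
Thus the error that SURE makes in comparing two losses is governed by the linear functional $\Psi$.

By the Helmert transformation, $S=\mathbf Z^T\mathbf Z/m$, where $\mathbf Z$ is a function of the data whose $m$ rows are independent $N_p(0,\Sigma)$ vectors. For an $m\times m$ orthogonal matrix $O$, let $Z_1',\dots,Z_m'$ be the rows of $O\mathbf Z$, written as column vectors. With $m_1=\lfloor m/2\rfloor$ and $\theta=m_1/m\in[1/3,1/2]$, set
\[
S'=\frac1{m_1}\sum_{k\le m_1}Z_k'Z_k'^T,\qquad S''=\frac1{m-m_1}\sum_{k>m_1}Z_k'Z_k'^T .
\]
Let $\E_O$ be the average over $O$ under Haar measure, with the data held fixed.

\begin{prop}\label{split}
Suppose (C.1) holds. For each $O$, the matrices $S'$ and $S''$ are independent and $S=\theta S'+(1-\theta)S''$. Moreover, for every symmetric $D$,
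\[
\Psi(D)=\E_O\langle D\circ S',\,S''-\Sigma\rangle .
\]
\end{prop}

This is an exact instance of the view of Efron (2004) that covariance penalties are Rao--Blackwellized cross-validation. Given $S'$, the quantity inside the average is linear in an independent noise matrix, and this makes it easy to control.

\subsection{A uniform deviation bound}

Define
\[
\kappa=\frac{\|\Sigma\|^2}{n},\qquad \kappa_J=\kappa\,\log(eJ)\Big\{1+\frac{\log(eJ)}n\Big\},
\]
so that $\kappa_1\le2\kappa$. Fix a nonrandom taper $\omega^0$ and let
\begin{align*}
e(\omega)&=\{L(\omega)-\SURE(\omega)\}-\{L(\omega^0)-\SURE(\omega^0)\},\\
\Xi_\delta&=\max_{\omega\in\Omega}\big\{|e(\omega)|-\delta\|\hat\Sigma^\omega-\hat\Sigma^{\omega^0}\|_F^2\big\}_+ .
\end{align*}

\begin{theorem}\label{dev}
Suppose (C.1) and (C.2) hold. For $0<\delta\le1$ and $q\ge\log(eJ)$,
\[
\|\Xi_\delta\|_q\le Cq(1+q/n)\kappa/\delta .
\]
In particular, $\E\,\Xi_\delta\le C\kappa_J/\delta$.
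\end{theorem}

Li and Zou (2016) bound $\SURE(\tau)-R(\tau)$ for one $\tau$ at a time. Theorem \ref{dev} compares SURE with the loss instead of the risk, and it uses differences. Both steps cancel large fluctuations that have no effect on the choice of $\tau$, and the resulting bound does not involve $p$.

\section{Properties of the SURE Tuned Estimators}

Let $\hat\omega$ minimize SURE over $\Omega$, with ties broken in any measurable way, and let $R^*=\min_{\omega\in\Omega}R(\omega)$. For a family indexed by $\tau$, the selected index is $\hat\tau$.

\subsection{Comparison with the oracle}

\begin{theorem}\label{oracle}
Suppose (C.1) and (C.2) hold. Then $R^*\ge\|\Sigma\|_F^2/n$ and
\begin{equation}\label{general}
\E L(\hat\omega)\le\E\min_{\omega\in\Omega}L(\omega)+C\big(\sqrt{\kappa_JR^*}+\kappa_J\big).
\end{equation}
In particular, \eqref{main} holds for every ordered family.
\end{theorem}

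The benchmark $\E\min_\omega L(\omega)$ belongs to an oracle that sees both $\Sigma$ and the sample, and it is at most $R^*$. For an ordered family, SURE tuning is therefore always within an absolute constant factor of the oracle. The factor tends to one as soon as the stable rank $\|\Sigma\|_F^2/\|\Sigma\|^2$ tends to infinity.

Consider the setting of Li and Zou (2016, Theorem 5), with oracle bandwidth $\tau_0$. There $\sigma_{ii}=1$ and $\|\Sigma\|\le M_0$, so $R^*\ge cp\tau_0/n$ and
\[
\E L(\hat\tau)/R^*\le1+CM_0/\sqrt{p\tau_0}.
\]
None of their other assumptions is used. Their proof gives a relative remainder of order $\sqrt{n\log n/(p\tau_0^2)}+(1+\tau_0^{-1}\log n)\log n/\sqrt n$.

\subsection{Optimality of the remainder}

Take $\Omega$ to be the banding family, and let
\[
\mathcal H_N=\{\Sigma:\ \|\Sigma\|\le1,\ R^*\le N/n\}.
\]
Every $\Sigma$ with $\|\Sigma\|\le1$ has $R^*\le\min\{R(1),R(p)\}\le\min(p,2p^2/n)$. Hence only the values $N\le2p\min(n,p)$ matter. Below, the infimum is over all functions $\check\tau$ of the data with values in $\{1,\dots,p\}$.

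\begin{theorem}\label{lower}
Suppose (C.1) holds. There are absolute constants $n_0$ and $\lambda_0\in(0,1)$ with the following properties. If $n\ge n_0$ and $n_0\le N\le2p\min(n,p)$, then
\[
c\frac{\sqrt N}{n}\le\inf_{\check\tau}\sup_{\Sigma\in\mathcal H_N}\{\E L(\check\tau)-R^*\}\le C\frac{\sqrt N}{n}.
\]
If $n,p\ge n_0$, then
\[
1+\frac c{\sqrt p}\le\inf_{\check\tau}\ \sup_{\lambda_0I\preceq\Sigma\preceq I}\frac{\E L(\check\tau)}{R^*}\le1+\frac C{\sqrt p}.
\]
The SURE choice $\hat\tau$ attains both upper bounds.
\end{theorem}

The lower bounds hold against the weaker benchmark $R^*$, so they also hold against $\E\min_\tau L(\tau)$. The case $N=n_0$ shows that no selector makes the risk ratio tend to one uniformly over all $\Sigma$, however large $n$ and $p$ are. We have not tried to optimize the constants, and Theorem \ref{lower} says nothing about $n<n_0$.

\subsection{Averaging instead of selecting}

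For fixed dictionaries, selection is known to be less accurate than averaging (Juditsky, Rigollet and Tsybakov, 2008). The same is true here. For a probability vector $\pi$ on $\Omega$, put $\omega_\pi=\sum_\omega\pi_\omega\omega$. Let $\hat\pi$ minimize
\begin{equation}\label{qsure}
H(\pi)=\tfrac12\SURE(\omega_\pi)+\tfrac12\sum_{\omega\in\Omega}\pi_\omega\SURE(\omega).
\end{equation}
This is the $Q$-aggregation rule of Dai, Rigollet and Zhang (2012), in the form used by Bellec (2018) and Bellec and Yang (2019), with SURE in place of $C_p$.

\begin{theorem}\label{agg}
Suppose (C.1) and (C.2) hold. Then
\begin{equation}\label{aggb}
\E L(\omega_{\hat\pi})\le R^*+C\kappa_J .
\end{equation}
Conversely, let $\Omega$ be the banding family, $n\ge18$ and $p\ge2$. For every symmetric estimator $\check\Sigma$ with the same diagonal as $\tilde\Sigma$, there is a $\Sigma$ with $\E\|\check\Sigma-\Sigma\|_F^2\ge R^*+c\kappa$.
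\end{theorem}

For an ordered family the relative excess risk is now at most $C\|\Sigma\|^2/\|\Sigma\|_F^2$. This is $O(1/p)$ for well-conditioned matrices, against $p^{-1/2}$ for the best selector. For banding the estimator is easy to compute. Let $T_d$ and $U_d$ be the sums of $\tilde\sigma_{ij}^2$ and of $aQ_{ij}$ over $|i-j|=d$. By \eqref{sure}, the weights of $\omega_{\hat\pi}$ on the diagonals $d\ge1$ are the nonincreasing least squares fit to $2U_d/T_d-1/2$ with weights $T_d$, truncated to $[0,1]$.

\subsection{Rates over bandable classes}

We next consider the generalized tapers of Li and Zou (2016), which need not be ordered.
\begin{description}
\item[(C.3)] $\Omega=\{\omega^{(\tau)}:1\le\tau\le p\}$, where $\omega_{ij}^{(\tau)}=1$ for $|i-j|\le\lfloor\tau/2\rfloor$ and $\omega_{ij}^{(\tau)}=0$ for $|i-j|\ge\tau$.
\end{description}

\begin{theorem}\label{rates}
Suppose (C.1) and (C.3) hold, and $p\ge n\to\infty$. Then
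\[
\sup_{\Sigma\in\mathcal G_\alpha}\E L(\hat\tau)\asymp pn^{-\frac{2\alpha+1}{2\alpha+2}},\qquad
\sup_{\Sigma\in\mathcal F_\alpha}\E L(\hat\tau)\asymp pn^{-\frac{2\alpha}{2\alpha+1}},
\]
with constants depending only on $\alpha,M,M_0,M_1$. The lower bounds hold for every data-driven choice of $\tau$.
\end{theorem}

So SURE tuning is minimax rate optimal on $\mathcal G_\alpha$, with no upper limit on $p$. Theorem 4 of Li and Zou (2016) asserts the same rate on $\mathcal F_\alpha$, and Theorem \ref{rates} shows that this assertion is false. Their proof uses on $\mathcal F_\alpha$ a bound for the oracle risk that is valid on $\mathcal G_\alpha$. The obstruction lies in the tapering estimators themselves. Cai, Zhang and Zhou (2010) had already remarked that linear estimators are not rate optimal on $\mathcal F_\alpha$ under the Frobenius norm.

\subsection{Bandwidth recovery by SURE}

\begin{description}
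\item[(C.4)] $\sigma_{ii}=1$ for all $i$, and $\sigma_{ij}=0$ for $|i-j|\ge k_0$, where $k_0\le p/2$. For some $\epsilon\in(0,1]$ and each $1\le k<k_0$, the average of $\sigma_{ij}^2$ over $k\le|i-j|<k_0$ is at least $(1+\epsilon)/n$.
\end{description}
If one of these averages is below $1/n$, then $k_0$ does not minimize the banding risk. So the level $1/n$ is the natural threshold for SURE.

\begin{theorem}\label{select}
Suppose (C.1) and (C.4) hold and $\Omega$ is the banding family. Then
\[
\PP(\hat\tau\ne k_0)\le Cp\exp\big(-c\,\epsilon^{1/2}p^{1/4}/\|\Sigma\|\big).
\]
\end{theorem}

Suppose $k_0$ and $\epsilon$ are fixed and $p\ge n$. Then $\|\Sigma\|\le2k_0$ and the bound is summable in $n$, so almost surely $\hat\tau=k_0$ for all large $n$. Assuming that $\sigma_{ij}^2\gg(\log n)/n$ throughout the band, Li and Zou (2016, Theorems 6 and 8) obtain $k_0\le\hat\tau\le k_0+\log n$, and they obtain exact recovery only after replacing the penalty constant $2$ by $\log n$. Theorems \ref{oracle} and \ref{select} show that the constant $2$ gives both efficiency and consistency. Consistency of AIC in high dimensions has been observed in other models (Bai, Choi and Fujikoshi, 2018), and Qiu and Chen (2012) gave a different consistent bandwidth estimator.

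\subsection{Non-Gaussian data}

If the mean is known, normality can be replaced by a moment condition. In this subsection only, let $X_1,\dots,X_n$, $n\ge2$, be independent copies of a mean zero vector $X$ with covariance matrix $\Sigma$. Put
\[
\tilde\Sigma=S=\frac1n\sum_kX_kX_k^T,\qquad Q_{ij}=\frac1{n(n-1)}\sum_{k\ne l}X_{ki}X_{kj}X_{li}X_{lj},
\]
and define SURE by \eqref{sure} with $a=1$.

\begin{theorem}\label{nong}
Suppose that $\Omega$ is ordered and that $\|X^TAX-\mathrm{tr}(A\Sigma)\|_3\le\nu\|A\|_F$ for all symmetric $A$. Then \eqref{general} and \eqref{aggb} hold with $\nu^2/n$ in place of $\kappa_J$.
\end{theorem}

For example, let $X=\Gamma\xi$, where $\xi$ has independent standardized coordinates with bounded sixth moments. Then one may take $\nu=C\|\Sigma\|$, with $C$ depending on the moment bound (Bai and Silverstein, 2010, Lemma B.26).

\section{Proofs of Main Theorems}

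We state the technical lemmas first and prove them in the appendix. We shall use the formulas
\begin{equation}\label{mse}
\E(\tilde\sigma_{ij}-\sigma_{ij})^2=\frac{\sigma_{ij}^2}n+\frac m{n^2}\sigma_{ii}\sigma_{jj},\qquad
\E\tilde\sigma_{ij}^2=\frac mn\sigma_{ij}^2+\frac m{n^2}\sigma_{ii}\sigma_{jj}.
\end{equation}

\subsection{Technical Lemmas}

\begin{lemma}\label{mom}
Let $\bar S=k^{-1}\sum_{l\le k}Z_lZ_l^T$ with independent $Z_l\sim N_p(0,\Sigma)$. For symmetric $A$ and $r\ge1$,
\[
\|\langle A,\bar S-\Sigma\rangle\|_r\le C\big(\sqrt{r/k}+r/k\big)\|\Sigma\|\,\|A\|_F .
\]
\end{lemma}

For an ordered family $\mathcal D$ of tapers, symmetric matrices $B$ and $W$, and $\eta>0$, put
\[
\Lambda_\eta(\mathcal D,B,W)=\max_{D\in\mathcal D}\big\{|\langle D\circ B,W\rangle|-\eta\|D\circ B\|_F^2\big\}_+ .
\]
The next lemma is a moment version of the ordered process bounds of Kneip (1994) and Bellec and Yang (2019).

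\begin{lemma}\label{chain}
Let $q\ge1$ and $\gamma>0$. Let $W$ be a random symmetric matrix such that
\begin{equation}\label{gam}
\|\langle A,W\rangle\|_{3q}\le\gamma\|A\|_F\quad\text{for all symmetric }A.
\end{equation}
Then $\|\Lambda_\eta(\mathcal D,B,W)\|_q\le C\gamma^2/\eta$ for every nonrandom $B$.
\end{lemma}

The following lemma is the main step.

\begin{lemma}\label{self}
Suppose the conclusions of Proposition \ref{split} hold with $\theta\in[1/3,1/2]$, and that $S'-\Sigma$ and $S''-\Sigma$ satisfy \eqref{gam} for each $O$. For every ordered family $\mathcal D$ of tapers and $0<\delta\le1$,
\[
\Big\|\max_{D\in\mathcal D}\big\{|\Psi(D)|-\delta\|D\circ S\|_F^2\big\}_+\Big\|_q\le C\gamma^2/\delta .
\]
\end{lemma}

\begin{lemma}\label{var}
Suppose (C.1) holds and $\Sigma\preceq\mathrm{diag}(b_1,\dots,b_p)$. Let $D$ be a symmetric zero-one matrix with at most $k$ ones in each row, and let $b_j^*=\max\{b_i: i=j\text{ or }D_{ij}=1\}$. Then $F=\|D\circ(\tilde\Sigma-\Sigma)\|_F^2$ satisfies
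\[
\Var(F)\le C\frac k{n^2}\Big(1+\frac kn\Big)\sum_j(b_j^*)^4 .
\]
\end{lemma}

The last lemma is a standard consequence of hypercontractivity (Janson, 1997, Theorem 6.7), and we do not reprove it.

\begin{lemma}\label{hyper}
If $Y$ is a polynomial of degree at most four in jointly Gaussian variables, then $\PP\{|Y-\E Y|>t\sqrt{\Var(Y)}\}\le Ce^{-c\sqrt t}$ for all $t>0$.
\end{lemma}

\subsection{Proofs of Main Results}

\begin{IEEEproof}[Proof of Proposition \ref{split}]
For each $O$, the matrix $O\mathbf Z$ has the same distribution and the same Gram matrix as $\mathbf Z$. This gives the first two claims.

Let $x$ and $y$ be columns $i$ and $j$ of $\mathbf Z$, and let $u_1,\dots,u_m$ be the rows of $O$. Put $w_k=Z'_{ki}Z'_{kj}=(u_k^Tx)(u_k^Ty)$. The $u_k$ are exchangeable and uniform on the unit sphere. Hence $\E_Ow_k=s_{ij}$ and
\[
\E_Ow_k^2=\frac{|x|^2|y|^2+2(x^Ty)^2}{m(m+2)}=\frac{m(s_{ii}s_{jj}+2s_{ij}^2)}{m+2}.
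\]
Since $\sum_kw_k=ms_{ij}$, for $k\ne l$ we get
\[
\E_Ow_kw_l=\frac{m^2s_{ij}^2-m\E_Ow_1^2}{m(m-1)}=Q_{ij}.
\]
Thus $\E_OS'=S$ and $\E_O(S'\circ S'')=Q$, which proves the formula for $\Psi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{dev}]
Let $D=a(\omega-\omega^0)$. By \eqref{diff}, $e(\omega)=2\Psi(D)$, and $\hat\Sigma^\omega-\hat\Sigma^{\omega^0}=D\circ S$. Write $D=D^+-D^-$ for the entrywise positive and negative parts. Their supports are disjoint, so
\[
|e(\omega)|-\delta\|D\circ S\|_F^2\le2\sum_{\pm}\big\{|\Psi(D^\pm)|-\tfrac\delta2\|D^\pm\circ S\|_F^2\big\}.
\]
As $\omega$ runs through an ordered family, so do $D^+$ and $D^-$.

Both parts of the split contain at least $n/4$ vectors. By Lemma \ref{mom}, condition \eqref{gam} holds with $\gamma^2=Cq(1+q/n)\kappa$. Lemma \ref{self} now proves the theorem for $J=1$. Taking the maximum over $J$ families multiplies the bound on the $L_q$ norm by at most $J^{1/q}\le e$.
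\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{oracle}]
We have $\Var(s_{ij})\ge2\sigma_{ij}^2/m$. So for every real $w$,
\[
\E(ws_{ij}-\sigma_{ij})^2\ge\Big\{(1-w)^2+\frac{2w^2}m\Big\}\sigma_{ij}^2\ge\frac{2\sigma_{ij}^2}{m+2}\ge\frac{\sigma_{ij}^2}n .
\]
Summing over $i,j$ gives $R^*\ge\|\Sigma\|_F^2/n\ge\kappa$.

Let $\omega^0$ minimize $R$ and let $\omega^1$ minimize $L$ over $\Omega$. Put $\Delta=L(\hat\omega)-L(\omega^1)$. Since $\SURE(\hat\omega)\le\SURE(\omega^1)$, we have $\Delta\le e(\hat\omega)-e(\omega^1)$. For every $\omega\in\Omega$,
\[
|e(\omega)|\le\Xi_\delta+\delta\|\hat\Sigma^\omega-\hat\Sigma^{\omega^0}\|_F^2\le\Xi_\delta+2\delta L(\omega)+2\delta L(\omega^0).
\]
Using $L(\omega^1)\le L(\omega^0)$, we obtain $\Delta\le2\Xi_\delta+2\delta\Delta+8\delta L(\omega^0)$. For $\delta\le1/4$ this gives $\Delta\le4\Xi_\delta+16\delta L(\omega^0)$. By Theorem \ref{dev},
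\[
\E\Delta\le C\kappa_J/\delta+16\delta R^* .
\]
The choice $\delta=\frac14\min\{1,\sqrt{\kappa_J/R^*}\}$ proves \eqref{general}. For $J=1$, inequality \eqref{main} follows from $\kappa_1\le2\kappa$ and $\kappa/R^*\le\|\Sigma\|^2/\|\Sigma\|_F^2\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{lower}]
The upper bounds follow from \eqref{main}. For the lower bounds we construct two matrices that are hard to distinguish and have different oracle bandwidths. A selector might gain from the random fluctuation of the loss. We use two variance levels to make this fluctuation too small to help.

Let $\lambda\le1/2$ be an absolute constant to be fixed below, and put $c_0=\min(\lambda^4/2,\lambda^2/64)$. Consider positive integers $K$ and $d$ with
\begin{equation}\label{Kd}
d\le p,\qquad K\le c_0\min(n,d).
\end{equation}
Let $h=2K\lceil\lambda^4d/(2K)\rceil$, so that $\lambda^4d\le h\le2\lambda^4d$. Take $\mu=0$ and, for $0<\rho\le1/2$,
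\[
\Sigma_\rho=\left\{I_{h/(2K)}\otimes\begin{pmatrix}I_K&\rho I_K\\ \rho I_K&I_K\end{pmatrix}\right\}\oplus\lambda I_{d-h}\oplus0_{p-d}.
\]
This matrix has exactly $h$ nonzero off-diagonal entries, and all of them have $|i-j|=K$. Hence, for every sample, $L(\tau)\ge L(1)$ when $\tau\le K$ and $L(\tau)\ge L(K+1)$ when $\tau>K$. Let $\phi=I(\check\tau>K)$ and
\[
\Delta=L(K+1)-L(1)=\sum_{0<|i-j|\le K}(\tilde\sigma_{ij}-\sigma_{ij})^2-h\rho^2 .
\]
Then
\begin{equation}\label{binary}
L(\check\tau)\ge L(1)+\phi\Delta=L(K+1)-(1-\phi)\Delta .
\end{equation}

We first compute the mean of $\Delta$. Let $V=\sum_{0<|i-j|\le K}\sigma_{ii}\sigma_{jj}$, which does not depend on $\rho$. At least $Kd$ of its terms are at least $\lambda^2$. Also $V\le2K\sum_i\sigma_{ii}^2\le2K(h+\lambda^2d)$. Therefore $\lambda^2Kd\le V\le4\lambda^2Kd$. By \eqref{mse},
\[
\E\Delta=ah(\rho_0^2-\rho^2),\qquad \rho_0^2=\frac V{nh}.
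\]
By \eqref{Kd}, $V\ge1$ and $\rho_0^2\le4K/(\lambda^2n)\le1/16$. Put $\zeta=1/(8\sqrt{nh})\le\rho_0/8$ and $\rho_\pm=\rho_0\pm\zeta$, and write $\PP_\pm$ and $\E_\pm$ for the two models. Since $a\ge2/3$ and $|\rho_\pm^2-\rho_0^2|\ge\frac{15}8\zeta\rho_0$,
\[
\min(\E_-\Delta,\,-\E_+\Delta)\ge h\zeta\rho_0\ge g,\qquad\text{where }g=\frac{\lambda\sqrt{Kd}}{8n}.
\]

Next we bound the variance. Apply Lemma \ref{var} with $k=2K\le n$, and with $b_i$ equal to $2$, $\lambda$ and $0$ on the three blocks. We have
\[
\sum_j(b_j^*)^4\le16(h+K)+\lambda^4(d+K)\le C\lambda^4d .
\]
So under either model $\sqrt{\Var(\Delta)}\le C_1\lambda^2\sqrt{Kd}/n$, where $C_1$ does not depend on $\lambda$. Fix $\lambda$ with $C_1\lambda\le1/64$. Then $\sqrt{\Var(\Delta)}\le g/8$.

After an orthogonal change of variables, the two models differ in $nh$ independent normal coordinates. The variances of these coordinates are at least $1/2$ and differ by $2\zeta$ between the models. The Kullback--Leibler divergence between $N(0,s)$ and $N(0,t)$ is at most $(s-t)^2/(2st)$. The total divergence is thus at most $8nh\zeta^2=1/8$, and Pinsker's inequality gives
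\[
\PP_-(\phi=1)+\PP_+(\phi=0)\ge3/4 .
\]
By \eqref{binary}, the excess risk over $R^*$ is at least $\E_-\phi\Delta\ge g\PP_-(\phi=1)-g/8$ under $\PP_-$. In the same way it is at least $g\PP_+(\phi=0)-g/8$ under $\PP_+$. So one of the two excess risks is at least $g/4$. Also $R^*\le R(K+1)\le6Kd/n$ by \eqref{mse}.

Now replace $\Sigma_{\rho_\pm}$ by $\Sigma_{\rho_\pm}/2$, which divides all risks by four. We obtain two matrices in $\mathcal H_{2Kd}$, and at one of them the excess risk is at least $c\sqrt{Kd}/n$.

For the first assertion, take $d=\min(p,\lfloor N/2\rfloor)$ and $K=\max\{1,\lfloor c_0N/(2d)\rfloor\}$. Because $p\ge\sqrt{N/2}$, a large enough $n_0$ ensures $c_0\min(n,d)\ge1$. If $K>1$, then $d=p$ and $K\le c_0N/(2p)\le c_0\min(n,p)$. So \eqref{Kd} holds, and $c_0N/4\le Kd\le N/2$. This proves the first assertion.

For the second, take $K=1$, $d=p$ and $\lambda_0=\lambda/2$. The two matrices then have eigenvalues in $[\lambda_0,1]$ and satisfy $R^*\le2p/n$.
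\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{agg}]
The deterministic part of the argument is that of Bellec (2018). Let $\omega^0$ minimize $R$ over $\Omega$, and write $\bar\omega=\omega_{\hat\pi}$. By \eqref{sure} and \eqref{qsure},
\[
H(\pi)=\SURE(\omega_\pi)+\tfrac12\sum_\omega\pi_\omega\|\hat\Sigma^\omega-\hat\Sigma^{\omega_\pi}\|_F^2 ,
\]
and $H(\pi)-\frac12\|\hat\Sigma^{\omega_\pi}\|_F^2$ is affine in $\pi$. Compare the minimizer $\hat\pi$ with the point mass at $\omega^0$. The first order condition gives
\begin{align*}
\SURE(\omega^0)&\ge H(\hat\pi)+\tfrac12\|\hat\Sigma^{\bar\omega}-\hat\Sigma^{\omega^0}\|_F^2\\
&=\SURE(\bar\omega)+\tfrac12\sum_\omega\hat\pi_\omega\|\hat\Sigma^\omega-\hat\Sigma^{\omega^0}\|_F^2 .
\end{align*}
By \eqref{diff}, the function $e$ is affine. Hence
\[
L(\bar\omega)-L(\omega^0)\le\sum_\omega\hat\pi_\omega\big\{e(\omega)-\tfrac12\|\hat\Sigma^\omega-\hat\Sigma^{\omega^0}\|_F^2\big\}\le\Xi_{1/2},
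\]
and \eqref{aggb} follows from Theorem \ref{dev}.

For the converse, take $\mu=0$ and $\Sigma=\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)\oplus0_{p-2}$ with $\rho=0$ or $\rho=3/\sqrt n$. Write $\E_0$ and $\E_1$ for the two expectations. By comparison with $R(1)$ and $R(2)$, the two excess risks are at least
\[
2\E_0\check\sigma_{12}^2\qquad\text{and}\qquad 2\E_1(\check\sigma_{12}-3/\sqrt n)^2-4/n .
\]
If the second quantity is at most $4/n$, then $\E_1\check\sigma_{12}\ge1/\sqrt n$. The likelihood ratio has second moment $(1-9/n)^{-n}\le4^9$ under $\E_0$. The Cauchy--Schwarz inequality then gives $\E_0\check\sigma_{12}^2\ge4^{-9}/n$. Since $\|\Sigma\|\le2$, the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{rates}]
Constants may now depend on $\alpha,M,M_0,M_1$. Let $K=\lceil n^{1/(2\alpha+2)}\rceil$ for $\mathcal G_\alpha$ and $K=\lceil n^{1/(2\alpha+1)}\rceil$ for $\mathcal F_\alpha$. In each case the claimed rate is of order $pK/n$, and $4K\le p$ for large $n$.

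For the upper bounds, note that $\sum_{|i-j|>K}\sigma_{ij}^2$ is at most $CpK^{-2\alpha-1}$ on $\mathcal G_\alpha$ and at most $CpK^{-2\alpha}$ on $\mathcal F_\alpha$. Both bounds are at most $CpK/n$. By convexity,
\[
(w\tilde\sigma_{ij}-\sigma_{ij})^2\le w(\tilde\sigma_{ij}-\sigma_{ij})^2+(1-w)\sigma_{ij}^2,\qquad0\le w\le1 .
\]
So (C.3) and \eqref{mse} give $R^*\le R(2K)\le CpK/n$. Now apply \eqref{general} with $J=p$, for which $\kappa_J\le C\log^2(ep)/n\le Cp/n$.

For the lower bounds, let $\Sigma=t(I+B)$, where
\[
B_{ij}=\begin{cases}\frac12K^{-\alpha-1}I(K\le|i-j|<2K)&\text{for }\mathcal G_\alpha,\\[2pt]
\frac12K^{-\alpha}I(|i-j|=K)&\text{for }\mathcal F_\alpha .\end{cases}
\]
The row sums of $B$ are at most $K^{-\alpha}\le1$. So $\Sigma$ is a covariance matrix, and it lies in the required space if the constant $t>0$ is small enough.

If $\tau\le K$, then $L(\tau)\ge t^2\|B\|_F^2\ge cpK/n$. If $\tau>K$, then $L(\tau)\ge F$, where $F=\sum_{|i-j|\le K/2}(\tilde\sigma_{ij}-\sigma_{ij})^2$. By \eqref{mse} and Lemma \ref{var}, $\E F\ge cpK/n$ and $\Var(F)\le CpK/n^2$. Chebyshev's inequality shows that $\min_\tau L(\tau)\ge cpK/n$ with probability tending to one.
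\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{select}]
Fix $\tau\ne k_0$. Let $D=|\omega^{(\tau)}-\omega^{(k_0)}|$ entrywise, and put
\[
k=2|\tau-k_0|,\qquad Y=\SURE(\tau)-\SURE(k_0),\qquad V=\E\|D\circ\tilde\Sigma\|_F^2 .
\]
Each row of $D$ has at most $k$ ones. Since $k_0\le p/2$, the matrix $D$ has at least $pk/4$ ones in all, and \eqref{mse} gives $V\ge pk/(6n)$.

If $\tau>k_0$, then $\E Y=V$. If $\tau<k_0$, then \eqref{mse} and (C.4) give
\[
\E Y=a\sum_{i,j}D_{ij}\Big(\sigma_{ij}^2-\frac1n\Big)\ge\frac{\epsilon}{2+\epsilon}\,a\sum_{i,j}D_{ij}\Big(\sigma_{ij}^2+\frac1n\Big)\ge\frac{\epsilon V}3 .
\]

By \eqref{diff}, $\pm Y=F-\|D\circ\Sigma\|_F^2-2a\Psi(D)$, with $F$ as in Lemma \ref{var}. Taking $b_i=\|\Sigma\|$ in that lemma, we get
\[
\Var(F)\le C\|\Sigma\|^4V^2\Big(\frac1{pk}+\frac1{pn}\Big).
\]
By Proposition \ref{split}, Jensen's inequality and Lemma \ref{mom},
\[
\E\Psi(D)^2\le C\kappa\,\E\|D\circ S'\|_F^2\le C\kappa V\le C\|\Sigma\|^2V^2/p .
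\]
As $\|\Sigma\|\ge1$, it follows that $\Var(Y)\le C\|\Sigma\|^4V^2/p$. Since $Y$ is a polynomial of degree four in the data, Lemma \ref{hyper} yields
\[
\PP(Y\le0)\le C\exp\big(-c\,\epsilon^{1/2}p^{1/4}/\|\Sigma\|\big).
\]
Summing over $\tau$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{nong}]
Let $O$ now be a permutation of the sample, and let $\E_O$ be the average over all permutations. Let $S'$ and $S''$ be the averages of $X_kX_k^T$ over the first $\lfloor n/2\rfloor$ permuted observations and over the remaining ones. Then $\E_OS'=S$ and $\E_O(S'\circ S'')=Q$. So the conclusions of Proposition \ref{split} hold, with $\theta=\lfloor n/2\rfloor/n$.

By the Marcinkiewicz--Zygmund inequality, \eqref{gam} holds with $q=1$ and $\gamma=C\nu/\sqrt n$. As in the proof of Theorem \ref{dev}, Lemma \ref{self} gives $\E\,\Xi_\delta\le C\nu^2/(n\delta)$. The proofs of \eqref{general} and \eqref{aggb} use only this bound, \eqref{sure} and \eqref{diff}.
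\end{IEEEproof}

\subsection{Appendix}

\begin{IEEEproof}[Proof of Lemma \ref{mom}]
Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$. Their Euclidean norm $\ell$ is at most $\|\Sigma\|\,\|A\|_F$. The variable $\langle A,\bar S-\Sigma\rangle$ is distributed as $k^{-1}\sum_{l\le k}\sum_i\lambda_i(g_{li}^2-1)$, with independent standard normal $g_{li}$. By Bernstein's inequality, its absolute value exceeds $C\ell(\sqrt{x/k}+x/k)$ with probability at most $2e^{-x}$. Integrating this tail bound gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{chain}]
List $\mathcal D$ as $D_1\le\dots\le D_T$ and set $D_0=0$. Put $A_t=D_t\circ B$ and $v_t=\|A_t\|_F^2$. Since $(y-x)^2\le y^2-x^2$ for $0\le x\le y$,
\begin{equation}\label{incr}
\|A_t-A_s\|_F^2\le v_t-v_s\qquad\text{for }s\le t .
\end{equation}

For $r>0$ let $M(r)=\max_{t:v_t<r}|\langle A_t,W\rangle|$. For each $j\ge0$, split $[0,r)$ into $2^j$ half-open intervals of equal length. Given $t$ with $v_t<r$, let $t_j$ be the smallest index such that $v_{t_j}$ lies in the same interval as $v_t$. Then $t_0=0$ and $t_{j-1}\le t_j$. By \eqref{incr}, $A_{t_j}=A_t$ for large $j$, and $\|A_{t_j}-A_{t_{j-1}}\|_F^2\le2^{1-j}r$. As $t$ varies, the pair $(t_{j-1},t_j)$ takes at most $2^j$ values. Therefore \eqref{gam} gives
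\[
\|M(r)\|_{3q}\le\sum_{j\ge1}2^{j/(3q)}\gamma\sqrt{2^{1-j}r}\le\gamma\sqrt{2r}\sum_{j\ge1}2^{-j/6}\le12\gamma\sqrt r .
\]

Now let $r_k=4^k\gamma^2/\eta^2$ for $k\ge0$. Group the indices $t$ according to whether $v_t<r_0$ or $r_{k-1}\le v_t<r_k$, and use $(x-y)_+\le x^3/y^2$ for $x\ge0$ and $y>0$. This gives
\[
\Lambda_\eta(\mathcal D,B,W)\le M(r_0)+\sum_{k\ge1}\frac{M(r_k)^3}{(\eta r_{k-1})^2}.
\]
The first term has $L_q$ norm at most $12\gamma^2/\eta$. The $k$th term of the sum has $L_q$ norm at most $16\cdot12^3\,2^{-k}\gamma^2/\eta$. Summing over $k$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{self}]
Fix $O$, and write $W'=S'-\Sigma$ and $W''=S''-\Sigma$. The family $\mathcal D_2=\{D\circ D:D\in\mathcal D\}$ is also ordered. Define
\[
\Lambda^{(1)}=\Lambda_{\delta/18}(\mathcal D,S',W''),\quad
\Lambda^{(2)}=\Lambda_{1/9}(\mathcal D_2,S',W''),\quad
\Lambda^{(3)}=\Lambda_1(\mathcal D_2,\Sigma,W').
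\]
Apply Lemma \ref{chain}, conditionally on $S'$ in the first two cases. Each $\Lambda^{(i)}$ then has $L_q$ norm at most $C\gamma^2/\delta$.

The point is to compare $\|D\circ S'\|_F$ with $\|D\circ S\|_F$. Put $\beta=2\theta(1-\theta)\le1/2$. For each entry, with subscripts omitted,
\[
s^2\ge\theta^2s'^2+\beta s's''=\theta^2s'^2+\beta s'(s''-\sigma)+\beta\{\sigma(s'-\sigma)+\sigma^2\}.
\]
Multiply by $D_{ij}^2$ and sum over $i,j$:
\[
\|D\circ S\|_F^2\ge\theta^2\|D\circ S'\|_F^2+\beta\langle D\circ D\circ S',W''\rangle+\beta\big\{\langle D\circ D\circ\Sigma,W'\rangle+\|D\circ\Sigma\|_F^2\big\}.
\]
The entries of $D$ lie in $[0,1]$, so $\|D\circ D\circ B\|_F\le\|D\circ B\|_F$ for every $B$. Hence the first inner product is at least $-\Lambda^{(2)}-\frac19\|D\circ S'\|_F^2$, and the expression in braces is at least $-\Lambda^{(3)}$. Since $\theta^2\ge1/9$,
\[
\tfrac1{18}\|D\circ S'\|_F^2\le\|D\circ S\|_F^2+\Lambda^{(2)}+\Lambda^{(3)} .
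\]
Consequently, for every $D\in\mathcal D$,
\[
|\langle D\circ S',W''\rangle|\le\tfrac\delta{18}\|D\circ S'\|_F^2+\Lambda^{(1)}\le\delta\|D\circ S\|_F^2+\sum_{i=1}^3\Lambda^{(i)} .
\]
The matrix $S$ does not depend on $O$. Averaging over $O$ and using Proposition \ref{split}, we get
\[
|\Psi(D)|-\delta\|D\circ S\|_F^2\le\E_O\sum_{i=1}^3\Lambda^{(i)} .
\]
The right side does not depend on $D$. By Minkowski's integral inequality, its $L_q$ norm is at most $C\gamma^2/\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{var}]
We may write $\tilde\Sigma=\mathbf Z^T\mathbf Z/n$ and $\mathbf Z=G\Sigma^{1/2}$, where $G$ is an $m\times p$ standard Gaussian matrix. Let $A=D\circ(\tilde\Sigma-\Sigma)$. Its $j$th column $A_j$ is supported on $I_j=\{i:D_{ij}=1\}$. The gradient of $F$ with respect to $G$ is $4n^{-1}\mathbf ZA\Sigma^{1/2}$. The Gaussian Poincar\'e inequality and $\Sigma\preceq\mathrm{diag}(b_1,\dots,b_p)$ give
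\[
\Var(F)\le\frac{16}{n^2}\sum_jb_j\,\E|\mathbf ZA_j|^2\le\frac{16}{n^2}\sum_jb_j\,\E\big(\|\mathbf Z_{I_j}\|^2|A_j|^2\big),
\]
where $\mathbf Z_{I_j}$ consists of the columns of $\mathbf Z$ in $I_j$.

The rows of $\mathbf Z_{I_j}$ have covariance matrix at most $b_j^*I$. The standard bound on the norm of a Gaussian matrix gives $\E\|\mathbf Z_{I_j}\|^4\le C(b_j^*)^2(n+k)^2$. Lemma \ref{mom}, applied to each standardized pair of coordinates, gives $\E(\tilde\sigma_{ij}-\sigma_{ij})^4\le C\sigma_{ii}^2\sigma_{jj}^2/n^2$. Hence $\E|A_j|^4\le Ck^2(b_j^*)^4/n^2$. The Cauchy--Schwarz inequality completes the proof.
\end{IEEEproof}

\end{document}
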